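\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\mega}{\mathcal{M}_{k,\ell,m}}
\newcommand{\family}{\Upsilon_{\mathcal{M}}}

\title{A Short Proof that Megastars are Strong Amplifiers\\ for the Moran Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Moran process describes the spread of a mutation of fitness $r>1$
through a population that lives on the vertices of a directed graph.
Galanis, G\"obel, Goldberg, Lapinskas and Richerby proved that, on a family
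of graphs called megastars, a single randomly placed mutant goes extinct with
probability at most $(\log n)^{23}n^{-1/2}$, where $n$ is the number of
vertices. Their proof follows the process through a long series of phases.
We give a short, self-contained proof of the same bound for the same graphs.
It uses two facts about the extinction probability as a function of the
initial set of mutants: this function satisfies the one-step equations of the
Markov chain, and the benefit of an extra mutant can only shrink as the set
grows. We need no concentration inequalities and no estimates of running
times. The method also gives, for each $r>1$, a family of directed graphs with
extinction probability $O(n^{-1/2})$, which is optimal up to a constant
factor.
\end{abstract}

\section{Introduction}\label{sec:intro}

How likely can a population structure make the success of a single
advantageous mutant? Lieberman, Hauert and Nowak~\cite{LHN} asked this
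question for the following version of a process due to Moran~\cite{Moran}.

Let $G=(V,E)$ be a strongly connected directed graph with $n\ge2$ vertices,
and fix $r>1$. A state of the \emph{Moran process} is a set $S\subseteq V$,
whose members are called \emph{mutants}. Mutants have fitness~$r$ and the other
vertices have fitness~$1$. One step consists of drawing a vertex~$u$ with
probability proportional to its fitness, drawing a uniformly random
out-neighbour~$v$ of~$u$, and giving $v$ the type of~$u$. Almost surely the
process ends in the state~$V$ (\emph{fixation}) or the state~$\emptyset$
(\emph{extinction}). We write $\zeta_r(G)$ for the probability of extinction
when the process starts from one uniformly random mutant.

On large complete graphs $\zeta_r(G)$ is close to~$1/r$, and on large stars it
is close to~$1/r^2$. Graphs that do much better are described by the following
terminology from~\cite{GGGLR}.

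\begin{definition}
An infinite family of directed graphs is \emph{up-to-$\zeta$ fixating}, for a
function $\zeta(r,n)$, if for each $r>1$ there is an $n_0$ such that
$\zeta_r(G)\le\zeta(r,n)$ whenever $G$ belongs to the family and has
$n\ge n_0$ vertices. The family is \emph{strongly amplifying} if this holds
for some~$\zeta$ that tends to~$0$ as $n\to\infty$, for each $r>1$.
\end{definition}

The first rigorous example of a strongly amplifying family is due to Galanis,
G\"obel, Goldberg, Lapinskas and Richerby~\cite{GGGLR}. The purpose of this
paper is to give a short proof of their theorem.

\subsection{Megastars}\label{sec:megadef}

For positive integers $k$, $\ell$ and~$m$, the \emph{megastar} $\mega$
of~\cite{GGGLR} consists of a \emph{centre}~$v^*$ and $\ell$ disjoint branches.
Branch~$j$ has a \emph{reservoir}~$R_j$ of $m$ vertices, a \emph{feeder}
vertex~$a_j$, and a \emph{clique}~$K_j$ of $k$ vertices. The edges are those
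indicated by
\[
v^*\longrightarrow R_j\longrightarrow a_j\longrightarrow K_j
\longrightarrow v^* \qquad (1\le j\le \ell),
\]
where an arrow stands for all edges from its left side to its right side,
together with an edge $(u,v)$ for all distinct $u,v$ in the same clique. Thus
$n=\ell(m+k+1)+1$. The centre has out-degree~$\ell m$, reservoir vertices have
out-degree~$1$, and feeders and clique vertices have out-degree~$k$.

With logarithms to base~$e$, the family studied in~\cite{GGGLR} is
\[
\family=\big\{\mega \;\big|\; \ell\ge2,\ m=\ell,\
k=\lceil(\log\ell)^{23}\rceil\big\}.
\]

\subsection{Our results}

Our main contribution is a new proof of the following theorem, which is
Theorem~6 of~\cite{GGGLR} and contains their Theorem~4 and Corollary~7.

\begin{theorem}[Galanis et al.]\label{thm:main}
The family $\family$ is up-to-$\zeta$ fixating for
$\zeta(r,n)=(\log n)^{23}n^{-1/2}$. In particular, it is strongly amplifying.
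\end{theorem}

We deduce it from an explicit bound that holds for every megastar and every
$r>1$ (Theorem~\ref{thm:megastar}). That bound also shows that, by using
smaller cliques, the exponent~$23$ can be replaced by any number greater
than~$1$ (Remark~\ref{rem:smaller}). If the graphs are allowed to depend
on~$r$, then the same method removes the logarithm altogether.

\begin{theorem}\label{thm:optimal}
For each $r>1$ there are a constant $C_r$ and an infinite family of strongly
connected directed graphs such that every $n$-vertex member~$G$ satisfies
$\zeta_r(G)\le C_r\,n^{-1/2}$.
\end{theorem}

This is optimal up to the value of~$C_r$: Goldberg et
al.~\cite[Theorem~1]{GLLMPP} proved that $\zeta_r(G)>1/(5r\sqrt n)$ for every
strongly connected directed graph with $n\ge2$ vertices.

\subsection{Proof techniques}

We study the extinction probability as a function of the initial set~$S$ of
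mutants. The \emph{influence} of a vertex at~$S$ is the amount by which this
probability drops when that vertex is switched from non-mutant to mutant.
Conditioning on one step of the process gives a linear equation between the
influences on the boundary of~$S$. A standard coupling shows that influences
are non-negative and do not increase when $S$ grows.

These two facts yield a criterion for fixation that is valid in every graph
(Lemma~\ref{lem:spread}). Suppose that all members of~$S$ have tiny influence.
By the linear equation, so do their out-neighbours. We may then add these
out-neighbours to~$S$, which barely changes the extinction probability and
keeps all influences tiny. In a graph of bounded diameter, a few repetitions
take us to $S=V$, where the extinction probability is~$0$. Hence it was tiny
to begin with.

The hardest part of the original proof is to show that cliques full of mutants
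go on to take over the whole megastar. The criterion replaces all of that part.
What remains is to write down the linear equation at three kinds of sets.

\subsection{Comparison with previous work}

Lieberman et al.~\cite{LHN} proposed superstars and metafunnels as strong
amplifiers on heuristic grounds. Their formula for superstars was refuted by
D\'iaz et al.~\cite{DGMRSS} and revised by Jamieson-Lane and
Hauert~\cite{JLH}. Megastars were introduced in~\cite{GGGLR}, and so was the
picture that guides our proof: a reservoir mutant lives long enough to fill its
clique, and a full clique is very hard to empty. The proof
in~\cite[Section~6]{GGGLR} works with a modified process in continuous time. It
dominates each clique by a random walk, fills the cliques one after another,
and then fills the reservoirs by an iteration over many time intervals. We know
of no other proof of Theorem~\ref{thm:main}, and of no earlier bound as strong
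as Theorem~\ref{thm:optimal}. The lower bounds of~\cite{GGGLR} on extinction
probabilities are separate results, which we do not discuss.

Other strong amplifiers were found later. Giakkoupis~\cite{Giak} and Goldberg
et al.~\cite{GLLMPP} constructed undirected ones. Their analyses are shorter
than that of~\cite{GGGLR}, but still follow the process through phases. They
also cannot give the rate in Theorem~\ref{thm:main}, since
$\zeta_r(G)=\Omega(n^{-1/3})$ for all connected undirected
graphs~\cite[Theorem~3]{GLLMPP}. Pavlogiannis et al.~\cite{PTCN} constructed
strong amplifiers using edge weights and self-loops.

The coupling in Section~\ref{sec:survivors} is not new. It is a discrete-time
form of the graphical representation of an additive process, due to
Harris~\cite{Harris}; see Bramson and Griffeath~\cite{BG} for its use with the
biased voter model. Its consequence for us is that the fixation probability is
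a monotone and submodular function of the initial set. For the Moran process,
monotonicity appears in D\'iaz et al.~\cite{DGRS}. Submodularity was proved by
Petsinis et al.~\cite{PPTK} in order to optimise the choice of initial mutants,
following similar work of Durocher et al.~\cite{DKPT} on the biased voter
process. We include the short proof. What we believe to be new is
Lemma~\ref{lem:spread}, and the use of these properties to analyse amplifiers.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} defines influence and derives the linear equation.
Section~\ref{sec:general} gives the coupling and the criterion for fixation.
Section~\ref{sec:megastar} applies them to megastars and proves
Theorem~\ref{thm:main}. Section~\ref{sec:optimal}, on which nothing else
depends, proves Theorem~\ref{thm:optimal}. No result from the literature is
used in the proofs.

\section{Definitions and preliminaries}\label{sec:prelim}

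Throughout, $r>1$ is fixed and $G=(V,E)$ is a strongly connected directed graph
with $n\ge2$ vertices. The out-degree of~$u$ is $d^+(u)$. We abbreviate
$S\cup\{v\}$ to $S+v$ and $S\setminus\{v\}$ to $S-v$. An edge $(u,v)$
\emph{leaves}~$S$ if $u\in S$ and $v\notin S$, and it \emph{enters}~$S$ if
$u\notin S$ and $v\in S$.

\begin{definition}
Let $q(S)$ be the probability that the Moran process started from~$S$ goes
extinct. The \emph{influence} of a vertex~$v$ at~$S$ is
\[
\delta(v,S)=q(S-v)-q(S+v).
\]
\end{definition}

Note that $q(V)=0$ and that $\delta(v,S-v)=\delta(v,S+v)$. We call the next
identity the \emph{balance equation at~$S$}.

\begin{lemma}\label{lem:balance}
For every $S\subseteq V$,
\[
r\sum_{(u,v)\text{ leaves }S}\frac{\delta(v,S)}{d^+(u)}
\;=\;\sum_{(u,v)\text{ enters }S}\frac{\delta(v,S)}{d^+(u)}\,.
\]
\end{lemma}

\begin{proof}
Let $F$ be the total fitness in state~$S$, and consider one step from~$S$. An
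edge $(u,v)$ leaving~$S$ is used with probability $r/(Fd^+(u))$, and this
changes~$q$ by $-\delta(v,S)$. An edge $(u,v)$ entering~$S$ is used with
probability $1/(Fd^+(u))$, and this changes~$q$ by $+\delta(v,S)$. Other edges
do not change the state. By the Markov property, the expected change in~$q$
is zero.
\end{proof}

\section{Influence in general graphs}\label{sec:general}

\subsection{A coupled process}\label{sec:survivors}

We run the process from all initial sets at once, using the same random
choices.

\begin{lemma}\label{lem:survivors}
There is a random set $W\subseteq V$ such that
$q(S)=\Pr(W\cap S=\emptyset)$ for every $S\subseteq V$.
\end{lemma}

\begin{proof}
At each time step, independently, choose $u\in V$ uniformly, choose an
out-neighbour~$v$ of~$u$ uniformly, and toss a coin that shows heads with
probability~$1/r$. Update the current set~$A$ as follows. If $u\in A$, add~$v$.
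If $u\notin A$ and the coin shows heads, remove~$v$. Otherwise do nothing, and
call the step \emph{idle}. Let $X^S_t$ be the set obtained from~$S$ after $t$
steps.

Each step is non-idle with probability at least~$1/r$. Given that it is
non-idle, $u$ is distributed in proportion to fitness and $v$ receives the type
of~$u$. So $X^S$ is the Moran process with idle steps inserted, and it
reaches~$\emptyset$ with probability~$q(S)$.

An update affects only~$v$, and $v$ lies in the new set exactly when $u\in A$,
or when $v\in A$ and the coin shows tails. Hence updating commutes with taking
unions, and $X^S_t=\bigcup_{x\in S}X^{\{x\}}_t$ for all~$t$. Let $W$ be the set
of vertices~$x$ for which $X^{\{x\}}$ never reaches~$\emptyset$. As $S$ is
finite and $\emptyset$ is absorbing, $X^S$ reaches~$\emptyset$ if and only if
$W\cap S=\emptyset$.
\end{proof}

\begin{corollary}\label{cor:sub}
Let $S,T\subseteq V$.
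\begin{enumerate}[(i)]
\item If $S\subseteq T$, then $0\le\delta(v,T)\le\delta(v,S)\le1$ for every
$v\in V$.
\item $q(S)\le q(T)+\sum_{v\in T\setminus S}\delta(v,S)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:survivors}, $\delta(v,S)$ is the probability that $W$
contains~$v$ and misses $S-v$. This gives~(i). If $W$ misses~$S$, then either
it misses~$T$, or it misses~$S$ and contains some $v\in T\setminus S$. A union
bound gives~(ii).
\end{proof}

In particular, all terms of the balance equation are non-negative, so we may
discard terms from its left-hand side to obtain an inequality.

\subsection{A criterion for fixation}

The following lemma is the key to the paper.

\begin{lemma}\label{lem:spread}
Let $S\subseteq V$. Suppose that every vertex can be reached from~$S$ by a
directed path of length at most~$D$, and that $\delta(v,S)\le\varepsilon$ for
all $v\in S$. Then $q(S)\le Dn^{2D}\varepsilon$.
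\end{lemma}

\begin{proof}
We use induction on~$D$. If $D=0$, then $S=V$ and $q(S)=0$. Suppose $D\ge1$,
and let $T$ consist of~$S$ and all out-neighbours of its vertices.

Since $\sum_{(u,v)\in E}1/d^+(u)=n$, the right-hand side of the balance
equation at~$S$ is at most $n\varepsilon$. Each $v\in T\setminus S$ contributes
at least $\delta(v,S)/n$ to the left-hand side. Therefore
\begin{equation}\label{eq:layer}
\sum_{v\in T\setminus S}\delta(v,S)\le n^2\varepsilon .
\end{equation}
By Corollary~\ref{cor:sub}(i), the hypothesis and~\eqref{eq:layer}, we have
$\delta(v,T)\le\delta(v,S)\le n^2\varepsilon$ for all $v\in T$. Every vertex is
within distance $D-1$ of~$T$, so the inductive hypothesis gives
$q(T)\le(D-1)n^{2D}\varepsilon$. Finally, Corollary~\ref{cor:sub}(ii)
and~\eqref{eq:layer} give $q(S)\le q(T)+n^2\varepsilon\le Dn^{2D}\varepsilon$.
\end{proof}

\section{An upper bound on the extinction probability of megastars}
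\label{sec:megastar}

In this section $G=\mega$. We prove the following bound and then deduce
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:megastar}
For all $r>1$ and all positive integers $k$, $\ell$ and $m$,
\[
\zeta_r(\mega)\le\frac{k+2}{m}+\frac{k+1}{\ell}+\frac{4kn^8}{r^{k-1}}\,.
\]
\end{theorem}

\subsection{Proof sketch}

The first term allows for an initial mutant outside the reservoirs. The second
bounds the difference between starting from one reservoir vertex and starting
from the whole clique of its branch (Lemma~\ref{lem:reservoir}). The third
bounds the extinction probability from a full clique (Lemma~\ref{lem:clique}).
It is small because influence decays geometrically as the clique fills up, so
that Lemma~\ref{lem:spread} applies.

For the two lemmas, fix a branch with reservoir~$R$, feeder~$a$ and clique~$K$.

\subsection{Starting from a full clique}

\begin{lemma}\label{lem:clique}
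$q(K)\le 4kn^8/r^{k-1}$.
\end{lemma}

\begin{proof}
For $0\le i\le k-1$, let $\delta_i=\delta(w,S)$, where $S\subseteq K$ has
size~$i$ and $w\in K\setminus S$. This does not depend on the choice of $S$
and~$w$, since permuting~$K$ is an automorphism of~$G$.

Let $S\subseteq K$ have size~$i$, with $1\le i\le k-1$. There are $i(k-i)$
edges from~$S$ to $K\setminus S$, and their targets have influence~$\delta_i$.
Exactly $i(k-i+1)$ edges enter~$S$, namely those from $(K\setminus S)+a$, and
their targets have influence~$\delta_{i-1}$. The sources of all these edges
have out-degree~$k$. Discarding the edges to~$v^*$ from the balance equation
at~$S$, and multiplying by~$k/i$, we obtain
\[
r\,(k-i)\,\delta_i\le(k-i+1)\,\delta_{i-1}.
\]
Chaining these inequalities gives $r^{k-1}\delta_{k-1}\le k\delta_0\le k$. Thus
$\delta(w,K)=\delta_{k-1}\le k/r^{k-1}$ for all $w\in K$.

From~$K$ we can reach the centre in one step, every reservoir vertex in two,
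every feeder in three and every clique vertex in at most four. Now apply
Lemma~\ref{lem:spread} with $D=4$.
\end{proof}

\subsection{Starting from a reservoir}

\begin{lemma}\label{lem:reservoir}
If $x\in R$, then $q(\{x\})\le q(K)+(k+1)/\ell$.
\end{lemma}

\begin{proof}
The only edge leaving $\{x\}$ is $(x,a)$, and the only edge entering it is
$(v^*,x)$. So the balance equation at~$\{x\}$ gives
\begin{equation}\label{eq:feeder}
\delta(a,\{x\})=\frac{\delta(x,\{x\})}{r\ell m}\le\frac1{\ell m}\,.
\end{equation}
Now let $S=\{x,a\}$. The edges leaving~$S$ go from~$a$ to~$K$. The edges
entering~$S$ are $(v^*,x)$ and the $m-1$ edges from $R-x$ to~$a$. Since
$\delta(a,S)=\delta(a,\{x\})$, the balance equation at~$S$
and~\eqref{eq:feeder} give
\begin{equation}\label{eq:entry}
\frac rk\sum_{w\in K}\delta(w,S)
=\frac{\delta(x,S)}{\ell m}+(m-1)\,\delta(a,\{x\})
\le\frac{1+(m-1)}{\ell m}=\frac1\ell\,.
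\end{equation}
Using Corollary~\ref{cor:sub}(ii) with $T=K$, we conclude that
\[
q(\{x\})=\delta(a,\{x\})+q(S)
\le\delta(a,\{x\})+\sum_{w\in K}\delta(w,S)+q(K)
\le\frac1{\ell m}+\frac k\ell+q(K).\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem (Theorem~\ref{thm:main})}

\begin{proof}[Proof of Theorem~\ref{thm:megastar}]
The initial mutant lies outside the reservoirs with probability
$(\ell(k+1)+1)/n\le(k+2)/m$. If it lies in a reservoir, then
Lemmas~\ref{lem:clique} and~\ref{lem:reservoir} bound the extinction
probability by the other two terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $r>1$, let $m=\ell$ and $k=\lceil(\log\ell)^{23}\rceil$, and let $n$
(equivalently,~$\ell$) be sufficiently large in terms of~$r$. Then $k\le\ell$,
so $\ell^2\le n\le4\ell^2$. Since $k/\log\ell\to\infty$, we also have
$r^{k-1}\ge n^{10}$. Theorem~\ref{thm:megastar} therefore gives
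\begin{equation}\label{eq:final}
\zeta_r(\mega)\le\frac{2k+3}{\ell}+\frac4n\le\frac{4k+7}{\sqrt n}\,.
\end{equation}
As $\log\ell\le\frac12\log n$, we have
$4k+7\le2^{-21}(\log n)^{23}+11\le(\log n)^{23}$.
\end{proof}

\begin{remark}\label{rem:smaller}
The derivation of~\eqref{eq:final} used only that $m=\ell$, $k\le\ell$ and
$k/\log\ell\to\infty$. So for any $b>1$, the megastars with $m=\ell$ and
$k=\lceil(\log\ell)^b\rceil$ have extinction probability
$O((\log n)^bn^{-1/2})$ for every $r>1$.
\end{remark}

\section{Removing the logarithmic factor}\label{sec:optimal}

A megastar pays for its $\ell$ separate cliques, which contain $k\ell$ bad
starting vertices. We can save a factor of order~$k$ by letting all feeders
share one clique of size $O(\ell)$. This design is borrowed from the undirected
dense incubators of~\cite{GLLMPP}; the amplifiers of~\cite{Giak} are similar.

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
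Fix an integer $c>1/(r-1)$, so that $\theta=(1+1/c)/r$ is less than~$1$. Given
$\ell\ge1$, let $m=\ell$, $h=c\ell$ and $k=2h$. Define $G$ as in
Section~\ref{sec:megadef}, except that $K_1,\dots,K_\ell$ are now all the same
clique $K=\{w_1,\dots,w_k\}$. The out-degrees are as before, and
$n=\ell^2+(2c+1)\ell+1$. Implicit constants below depend only on~$r$.

Let $x$ be a reservoir vertex and let $a$ be its feeder. Write
$S_i=\{w_1,\dots,w_i\}$, and for $0\le i<h$ put
\[
\delta_i=\delta(w_{i+1},S_i),\qquad \delta_i'=\delta(w_{i+1},S_i+x).
\]
The edges at $x$ and~$a$ are the same as in a megastar, so~\eqref{eq:feeder}
and~\eqref{eq:entry} still hold. By symmetry, the $k$ terms of the sum
in~\eqref{eq:entry} are equal. Since $q$ is non-increasing by
Lemma~\ref{lem:survivors},
\[
\delta'_0\le q(\{x\})-q(\{x,a,w_1\})
=\delta(a,\{x\})+\delta(w_1,\{x,a\})\le 2/\ell .
\]

Let $1\le i<h$. The edges entering $S_i+x$ are $(v^*,x)$ and the
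$i(k-i+\ell)$ edges into~$S_i$ from $K\setminus S_i$ and from the feeders. On
the left-hand side of the balance equation, keep only the edges from~$S_i$ to
$K\setminus S_i$. This gives
\[
r\,\frac{i(k-i)}{k}\,\delta'_i
\le\frac{i(k-i+\ell)}{k}\,\delta'_{i-1}+\frac1{\ell^2}\,.
\]
The balance equation at~$S_i$ gives the same inequality for $\delta_i$ and
$\delta_{i-1}$, without the last term. Since $k-i\ge k/2=c\ell$, it follows
that
\begin{equation}\label{eq:shared}
\delta_i\le\theta\,\delta_{i-1}
\qquad\text{and}\qquad
\delta_i'\le\theta\,\delta'_{i-1}+2/\ell^2 .
\end{equation}

By the first inequality, every $w\in S_h$ has
$\delta(w,S_h)=\delta_{h-1}\le\theta^{h-1}$. All vertices are within
distance~$3$ of~$S_h$, so Lemma~\ref{lem:spread} gives
$q(S_h)\le3n^6\theta^{h-1}=O(1/\ell)$. Summing the second inequality
in~\eqref{eq:shared} gives
$(1-\theta)\sum_{i=0}^{h-1}\delta_i'\le\delta_0'+2h/\ell^2=O(1/\ell)$. Hence
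\[
q(\{x\})=q(S_h+x)+\sum_{i=0}^{h-1}\delta'_i
\le q(S_h)+\sum_{i=0}^{h-1}\delta'_i=O(1/\ell).
\]
The initial mutant lies outside the reservoirs with probability $O(1/\ell)$, so
$\zeta_r(G)=O(1/\ell)=O(n^{-1/2})$.
\end{proof}

\end{document}
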